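# A short proof of Farre's relations among bounded volume classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farre proved that the bounded volume class of a singly degenerate surface group depends only on its degenerate end. He also proved that, in bounded geometry, a doubly degenerate class is the sum of two singly degenerate classes. We deduce both theorems from one elementary estimate on the flux of a volume-preserving flow through a moving geodesic triangle.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least 2, with fundamental group $\Gamma$, Teichmüller space $\mathcal T$ and space of ending laminations $\mathcal{EL}$. A representation $\rho:\Gamma\to\mathrm{PSL}_2\mathbb C$ has a bounded volume class
$$\rho^*\mathrm{Vol}\in H^3_b(\Gamma;\mathbb R)=H^3_b(S;\mathbb R).$$
It is represented by the signed volume of the geodesic tetrahedron with vertices $\rho(g_0)x,\dots,\rho(g_3)x$.

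Let $\nu_-,\nu_+\in\mathcal T\sqcup\mathcal{EL}$, not both the same lamination. Write $N(\nu_-,\nu_+)\cong S\times\mathbb R$ for the marked, oriented hyperbolic manifold without cusps whose lower and upper ends have these invariants. It is unique by the Ending Lamination Theorem [BCM]. Denote its bounded volume class by $\omega(\nu_-,\nu_+)$. Reversing orientation gives $\omega(\nu_+,\nu_-)=-\omega(\nu_-,\nu_+)$.

A manifold has *bounded geometry* if its injectivity radius has a positive lower bound. A lamination $\lambda\in\mathcal{EL}$ has bounded geometry if $N(\lambda,X)$ does for some, equivalently every, $X\in\mathcal T$.

We prove the two main theorems of [F2].

**Theorem A** ([F2, Theorem 1.1]). *For every $\lambda\in\mathcal{EL}$, the classes $\omega(\lambda,X)$ and $\omega(X,\lambda)$ do not depend on $X\in\mathcal T$.*

**Theorem B** ([F2, Theorem 1.2]). *If $\lambda'\neq\lambda$ have bounded geometry, then for all $X,Y\in\mathcal T$,*
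$$\omega(\lambda',\lambda)=\omega(\lambda',X)+\omega(Y,\lambda).$$

These are equalities in $H^3_b$ itself, not only in its reduced quotient. They immediately give [F2, Corollary 1.3]: $\omega(\lambda_1,\lambda_2)+\omega(\lambda_2,\lambda_3)=\omega(\lambda_1,\lambda_3)$ for distinct laminations of bounded geometry.

**Previous work.** Soma [So] showed that these classes vanish exactly for geometrically finite manifolds. Farre [F1] proved that singly degenerate classes with distinct ending laminations are linearly independent. For later work on separating volume classes, see Nakano–Soma [NS] and its references.

The only proof of Theorem B that I know is Farre's. It constructs controlled homotopies between bi-Lipschitz triangles and geodesic triangles [F2, §3]. It then builds a limiting embedding of a convex core in the doubly degenerate manifold [F2, §5]. The lift of that embedding is not a quasi-isometric embedding, so geodesics in the two manifolds must be compared directly. This is done with hyperbolic ladders in Minsky's singular Sol model [F2, §§6–7].

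**What is new.** We keep Farre's plan of deforming by volume-preserving maps, cutting off one end, and ignoring compact sets. But we compare triangles infinitesimally, during the deformation. Lemma 2 bounds the flux through a moving triangle at a point $p$ by the visual distortion *at $p$*, wherever the vertices are. McMullen showed that this distortion decays exponentially inside the convex core. So the flux inside one end can be integrated over infinite time.

This removes the homotopy construction, the limiting embedding, the ladders and the comparison of geodesics. It also proves Theorem A for quasiconformally conjugate representations of an arbitrary group.

We use no result of [F2]. The outside inputs are of the same kind as there: Reimann's flow, inflexibility, and the theory of end invariants. They are stated in §3.1 and §4.

## 2. Weighted volume classes

We use the hyperboloid model $\mathbb H^3\subset\mathbb R^{3,1}$, in which $\langle x,y\rangle=-\cosh d(x,y)$. The *straight simplex* $[y_0,\dots,y_k]$ sends $s\in\Delta^k$ to the point of $\mathbb H^3$ on the ray through $\sum s_iy_i$. Straight triangles have area at most $\pi$, and straight tetrahedra have uniformly bounded volume.

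For a bounded Borel function $f$ on $\mathbb H^3$, the integral of $f\,\mathrm{vol}$ over any $C^1$ singular 3-cycle is zero. Indeed, this is the integral of $f$ against a finite signed measure, and that measure annihilates smooth functions by Stokes' theorem. In particular, for a $C^1$ homotopy $h:[T,T']\times\Delta^3\to\mathbb H^3$,
$$\int_{h_{T'}}f\,\mathrm{vol}-\int_{h_T}f\,\mathrm{vol}=\sum_{i=0}^3(-1)^i\int_{[T,T']\times\partial_i\Delta^3}h^*(f\,\mathrm{vol}).\tag{1}$$

If $f$ is $\rho(\Gamma)$-invariant and $x\in\mathbb H^3$, put
$$c(\rho,f,x)(g_0,\dots,g_3)=\int_{[\rho(g_0)x,\dots,\rho(g_3)x]}f\,\mathrm{vol}.$$
This is a bounded invariant cocycle. Its class $[\rho,f]\in H^3_b(\Gamma;\mathbb R)$ does not depend on $x$, because the usual prism between two straight triangles consists of three straight tetrahedra. The class is linear in $f$, and $[\rho,1]=\rho^*\mathrm{Vol}$. We identify functions on a quotient manifold with their lifts.

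The next lemma is a version of [F2, Proposition 4.2]. As there, the idea is to push mass to infinity along a minimizing ray.

**Lemma 1.** *Let $\rho$ be the holonomy of a noncompact hyperbolic manifold $N$ of bounded geometry. If $f$ is a bounded Borel function with compact support in $N$, then $[\rho,f]=0$.*

*Proof.* Lift a minimizing ray of $N$ to a ray $t\mapsto A_ty$, where $(A_t)$ is the group of unit-speed translations along a geodesic through $y$. Let $f_0$ equal $f$ on a Dirichlet fundamental domain centred at $y$, and $0$ elsewhere. Then $f=\sum_g f_0\circ\rho(g)$, and $f_0$ vanishes outside some ball $B(y,R)$.

For a straight simplex $\sigma$, let $h_\sigma(t,s)=A_{-t}\sigma(s)$ for $t\ge0$. This misses $B(y,R)$ when $t$ is large. For a straight triangle $\tau$, set $b_0(\tau)=-\int h_\tau^*(f_0\,\mathrm{vol})$. By (1), $b_0(\partial\sigma)=\int_\sigma f_0\,\mathrm{vol}$ for every straight tetrahedron $\sigma$.

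The flow $A_t$ has speed at most $\cosh R$ on $B(y,R)$, so
$$\sum_g|b_0(\rho(g)\tau)|\le\|f\|_\infty\cosh R\int_\tau\int_0^\infty\#\{g:d(\rho(g)p,A_ty)\le R\}\,dt\,dA(p).$$
By bounded geometry, the count is at most a constant $P$. Since the ray is minimizing in $N$, for each $p$ the count vanishes outside a $t$-interval of length $2R$. The sum is therefore at most $2\pi RP\|f\|_\infty\cosh R$. Thus $b(\tau)=\sum_g b_0(\rho(g)\tau)$ gives a bounded invariant primitive of $c(\rho,f,x)$. ∎

## 3. The flux estimate

### 3.1. Reimann's flow

We recall standard material from [Re] and [Mc, §2.4 and Appendices A, B].

A point $p\in\mathbb H^3$ identifies $\widehat{\mathbb C}$ with the unit sphere in $T_p\mathbb H^3$. For a continuous vector field $v$ on $\widehat{\mathbb C}$, let $\|v\|_p$ be its supremum norm on this sphere. Changing the viewpoint gives $\|v\|_y\le e^{d(p,y)}\|v\|_p$.

The *visual extension* $\operatorname{ex}v(p)\in T_p\mathbb H^3$ is $\frac32$ times the average of $v$ over the same sphere. Hence
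$$|\operatorname{ex}v(y)|\le\tfrac32e^{d(p,y)}\|v\|_p.\tag{2}$$
The operator $\operatorname{ex}$ is linear and commutes with isometries. It sends each holomorphic vector field to the corresponding Killing field.

McMullen's *visual distortion*, which he denotes by $Mv$, is
$$D_v(p)=\inf\{\|v-k\|_p:\ k\text{ a holomorphic vector field on }\widehat{\mathbb C}\}.$$
It satisfies $D_v\le C_0\|\bar\partial v\|_\infty$ for a universal constant $C_0$.

Now let $\rho_0$ be a representation, and let $\mu$ be a $\rho_0$-invariant Beltrami differential with $\|\mu\|_\infty\le1$. Let $\phi_t$ be the quasiconformal map that fixes $0,1,\infty$ and has Beltrami coefficient $(\tanh t)\mu$. Put
$$\rho_t=\phi_t\rho_0\phi_t^{-1},\qquad v_t=\dot\phi_t\circ\phi_t^{-1},\qquad V_t=\operatorname{ex}v_t.$$
Then $v_t$ vanishes at $0,1,\infty$, and $\bar\partial v_t$ is $\rho_t$-invariant with $\|\bar\partial v_t\|_\infty\le1$.

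By Reimann's theorem [Re], [Mc, Theorem B.21], the fields $V_t$ integrate to a $C^1$ isotopy $\Phi_t$ of $\mathbb H^3$, starting at the identity, through volume-preserving diffeomorphisms. Naturality of $\operatorname{ex}$ gives $\Phi_t\rho_0(g)=\rho_t(g)\Phi_t$.

### 3.2. Moving triangles

**Lemma 2.** *Let $V=\operatorname{ex}v$. Suppose that, at some instant, the vertices of a nondegenerate straight triangle $\tau_t=[y_0,y_1,y_2]$ move with velocities $V(y_i)$. Let $n$ be a unit normal to the triangle. Then at every point $p=\tau_t(s)$,*
$$|\langle\partial_t\tau_t(s)-V(p),\,n\rangle|\le\tfrac92D_v(p).$$

*Proof.* The normal $n$ is a single vector of $\mathbb R^{3,1}$, orthogonal to all the $y_i$. It is a unit tangent vector to $\mathbb H^3$ at $p$ and at each $y_i$. Write $p=\sum a_iy_i$ with $a_i\ge0$. Pairing with $p$ gives
$$\sum a_i\cosh d(p,y_i)=1.\tag{3}$$
We have $\partial_t\tau_t(s)=\sum a_iV(y_i)+\sum\dot a_iy_i$. So the quantity to be bounded is
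$$u=\Big\langle\sum a_iV(y_i)-V(p),\ n\Big\rangle.$$
Killing fields are restrictions of linear maps of $\mathbb R^{3,1}$, so they contribute nothing to $u$. We may therefore replace $v$ by $v-k$ for any holomorphic $k$. By (2), (3) and the inequality $e^d\le2\cosh d$,
$$|u|\le\tfrac32\|v-k\|_p\Big(\sum a_ie^{d(p,y_i)}+1\Big)\le\tfrac92\|v-k\|_p.$$
Take the infimum over $k$. ∎

**Proposition 3.** *In the setting of §3.1, let $f_0$ be a $\rho_0$-invariant Borel function with $|f_0|\le1$, and let $x_0\in\mathbb H^3$. Put $f_t=f_0\circ\Phi_t^{-1}$ and $x_t=\Phi_t(x_0)$. Let $m$ be continuous, and suppose that for $t\in[T,T']$ we have $D_{v_t}\le m(t)$ wherever $f_t\neq0$. Then there is an invariant 2-cochain $b$ with*
$$c(\rho_{T'},f_{T'},x_{T'})-c(\rho_T,f_T,x_T)=\delta b,\qquad\|b\|_\infty\le\frac{9\pi}2\int_T^{T'}m(t)\,dt.$$

*Proof.* Given $g_0,\dots,g_k$, let
$$\sigma_t=[\rho_t(g_0)x_t,\dots,\rho_t(g_k)x_t],\qquad h(t,s)=\Phi_t^{-1}(\sigma_t(s)).$$
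The homotopies $h$ are $\rho_0$-equivariant and compatible with faces. For $k=2$, define
$$b(g_0,g_1,g_2)=\int_{[T,T']\times\Delta^2}h^*(f_0\,\mathrm{vol}).$$
For $k=3$ we have $\int_{h_t}f_0\,\mathrm{vol}=\int_{\sigma_t}f_t\,\mathrm{vol}$, because $\Phi_t$ preserves volume. So (1) is the asserted identity.

Return to $k=2$. The derivative of $\Phi_t$ sends $\partial_th$ to $\partial_t\sigma_t-V_t(\sigma_t)$, and $\partial_sh$ to $\partial_s\sigma_t$. Using preservation of volume again,
$$|b(g_0,g_1,g_2)|\le\int_T^{T'}\!\!\int_{\sigma_t}|f_t|\,|\langle\partial_t\sigma_t-V_t,n\rangle|\,dA\,dt,$$
where degenerate triangles contribute zero. The vertices $\rho_t(g_i)x_t=\Phi_t(\rho_0(g_i)x_0)$ move with velocity $V_t$. Lemma 2 and the area bound $\pi$ finish the proof. ∎

**Proof of Theorem A.** Suppose two representations of any group are quasiconformally conjugate. Up to Möbius conjugacy, they are $\rho_0$ and $\rho_{T'}$ for a path as in §3.1. Proposition 3, with $T=0$, $f_0=1$ and $m=C_0$, shows that their volume classes agree.

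A quasiconformal map $X\to X'$ induces a quasiconformal deformation of $N(\lambda,X)$. It changes the conformal boundary to $X'$ and preserves the ending lamination. By the Ending Lamination Theorem, the result is $N(\lambda,X')$. Thus $\omega(\lambda,X)=\omega(\lambda,X')$. Reversing orientation gives the other statement. ∎

## 4. Background for Theorem B

The *depth* of a point $p$ in a hyperbolic manifold $N$ is $\operatorname{dep}(p)=d(p,N\setminus\operatorname{core}N)$, where $\operatorname{core}N$ is the convex core. We use the same notation for lifts of $p$.

**Theorem 4** (McMullen's infinitesimal inflexibility [Mc, Theorem 2.15]). *Suppose that the injectivity radius of $N=\mathbb H^3/G$ lies in $[\epsilon_0,\epsilon_1]\subset(0,\infty)$ on its convex core. If $\bar\partial v$ is $G$-invariant and $\|\bar\partial v\|_\infty\le1$, then*
$$D_v(p)\le Ce^{-\alpha\operatorname{dep}(p)},$$
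*where $C,\alpha>0$ depend only on $\epsilon_0$ and $\epsilon_1$.*

The appendix recalls McMullen's short compactness proof.

Fix $\lambda'\ne\lambda$ of bounded geometry, and fix $X\in\mathcal T$. Let $Y_t$, $t\ge0$, be a unit-speed Teichmüller ray from $X$ whose vertical foliation has support $\lambda$. Let $\rho_0$ be the holonomy of $N(\lambda',X)$. Lift the unit Beltrami differential of the ray to the domain of discontinuity, and extend it by zero. Then §3.1 gives representations $\rho_t$ with quotients
$$N_t=N(\lambda',Y_t).$$
Let $\rho_\infty$ be the holonomy of $N_\infty=N(\lambda',\lambda)$. Identify $N_\infty$ with $S\times\mathbb R$, respecting marking and orientation.

Choose three pairwise non-commuting elements of $\Gamma$. Normalize $\rho_0$ and $\rho_\infty$ so that these elements have attracting fixed points $0,1,\infty$. Every $\rho_t$ is then normalized in the same way. Fix $o\in\mathbb H^3$, and let $o_t$ be its image in $N_t$.

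The next lemma collects known properties of this family.

**Lemma 5.**

1. *We have $\rho_t\to\rho_\infty$. For large integers $n$ there are marking-preserving embeddings $\psi_n:S\times[-r_n,r_n]\to N_n$, with $r_n\to\infty$, whose lifts converge to the identity in $C^1$ on compact subsets of $\mathbb H^3$.*
2. *For $0\le t\le\infty$, the injectivity radii of the $N_t$ have a common positive lower bound, and a common upper bound on the convex cores.*
3. *There are $\kappa,C>0$ such that $\operatorname{dep}(o_t)\ge\kappa t-C$.*

*Proof.* Since $\lambda$ has bounded geometry, the systole of $Y_t$ is bounded below [Ra, Theorem 1.5]. Hence $\lambda$ is uniquely ergodic [Ma2], and $Y_t\to\lambda$ in Thurston's compactification [Ma1]. Write $d_W$ for the distance between projections to the curve graph of an essential subsurface $W\subseteq S$. Along a ray with systole bounded below, $d_W(X,Y_t)$ is bounded uniformly in $t$ and $W\neq S$, while $d_S(X,Y_t)$ grows at least linearly in $t$ [RS, Lemma 4.4 and its proof].

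(1) Suppose $X_j\to\lambda'$ and $Z_j\to\lambda$ in Thurston's compactification. Then $N(X_j,Z_j)\to N(\lambda',\lambda)$ algebraically, and $N(X_j,Z)\to N(\lambda',Z)$ for each fixed $Z\in\mathcal T$. This is the standard construction of degenerate groups as limits [T], [O], together with uniqueness [BCM]. A diagonal argument gives $N_t\to N_\infty$ algebraically. Our normalization then gives $\rho_t\to\rho_\infty$.

Algebraic convergence to a doubly degenerate group without parabolics is also geometric convergence (Thurston; see [C, §9]). Geometric convergence supplies the maps $\psi_n$ [BP, §E.1].

(2) We use Minsky's Bounded Geometry Theorem [Mi], in the uniform form given by the Length Bound Theorem of [BCM]. It says that $N(\nu_-,\nu_+)$ has bounded geometry exactly when $\sup_{W\ne S}d_W(\nu_-,\nu_+)$ is finite. The lower bound on the injectivity radius depends only on $S$, an upper bound for this supremum, and a lower bound for the systole of the conformal boundary.

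Now $d_W(\lambda',Y_t)\le d_W(\lambda',X)+d_W(X,Y_t)$ is uniformly bounded for $W\neq S$. This gives a common lower bound for finite $t$, which passes to $N_\infty$ by (1). On the convex core, the injectivity radius has an upper bound depending only on $S$, by the filling theorem [C].

(3) Suppose simple closed curves $\gamma,\beta$ on $S$ have geodesic representatives $\gamma^*,\beta^*$ of length at most $L$ in $N_t$. Then
$$d(\gamma^*,\beta^*)\ge K_1d_S(\gamma,\beta)-K_2,$$
where $K_1,K_2>0$ depend only on $S$ and $L$ [BB, Theorem 7.16].

Take $\gamma$ shortest on $X$ and $\beta$ shortest on $Y_t$. By (1), $\gamma^*$ has bounded length and lies at bounded distance from $o_t$. By Sullivan's theorem [EM], $\partial\operatorname{core}N_t$ is uniformly bi-Lipschitz to $Y_t$, compatibly with markings. So it has bounded diameter and carries a loop of bounded length representing $\beta$. By (2), this loop lies at bounded distance from $\beta^*$.

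Therefore the distance from $\gamma^*$ to $\partial\operatorname{core}N_t$ grows at least linearly in $t$. Since $\gamma^*$ lies in the core, (3) follows. ∎

## 5. Proof of Theorem B

Let $\chi$ be the indicator function of $S\times(-\infty,0)\subset N_\infty$. It suffices to prove
$$[\rho_\infty,\chi]=\omega(\lambda',X).\tag{4}$$
Indeed, the mirror image of (4) is $[\rho_\infty,1-\chi]=\omega(Y,\lambda)$, and the sum of the two equations is the theorem.

For large $n$, the embedding $\psi_n$ preserves marking and orientation. So each surface $\psi_n(S\times\{r\})$ separates the two ends of $N_n$, and $\psi_n$ carries lower sides to lower sides. Fix $R$ with $S\times\{0\}\subset B(o_\infty,R-1)$.

**Step 1: the flow slows down near $o$.** A holomorphic vector field $k$ is determined by its values at $0,1,\infty$, and $v_t$ vanishes at these points. Hence $\|k\|_o\le C\|v_t-k\|_o$ for a constant $C$ independent of $k$ and $t$. It follows that $\|v_t\|_o\le(C+1)D_{v_t}(o)$.

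By Theorem 4 and Lemma 5, this decays exponentially in $t$. By (2), so does $\sup_{B(o,R+1)}|V_t|$. Choose an integer $T$ so large that:

- $\int_T^\infty\sup_{B(o,R+1)}|V_t|\,dt<1$;
- $\operatorname{dep}(o_t)>R+1$ for all $t\ge T$;
- $\psi_T(S\times\{0\})\subset B(o_T,R)$.

By the first condition, a trajectory of the flow that lies in $B(o,R)$ at time $T$ stays in $B(o,R+1)$ at all later times.

**Step 2: the total flux in the lower end is bounded.** Let $E_T\subset N_T$ be the region below $\psi_T(S\times\{0\})$. For $t\ge T$, let $E_t\subset N_t$ be its image under the diffeomorphism induced by $\Phi_t\Phi_T^{-1}$. Let $f_t$ be the indicator function of $E_t$, and let $x_t=\Phi_t\Phi_T^{-1}(o)$.

The set $E_t$ contains a neighbourhood of the lower end and misses a neighbourhood of the upper end. By Step 1,
$$\partial E_t\subset B(o_t,R+1),\qquad x_t\in B(o,R+1).\tag{5}$$
The complement of $\operatorname{core}N_t$ is a connected neighbourhood of the upper end. It misses $\partial E_t$, so it misses $E_t$. Every path from $E_t$ to this complement must therefore cross $\partial E_t$. Hence all points of $E_t$ have depth at least $\operatorname{dep}(o_t)-R-1$.

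Theorem 4 and Lemma 5 now give $D_{v_t}\le C'e^{-\alpha\kappa t}$ wherever $f_t\ne0$. This bound is integrable on $[T,\infty)$. By Proposition 3, for integers $n\ge T$,
$$c(\rho_n,f_n,x_n)-c(\rho_T,f_T,x_T)=\delta b_n,\qquad\sup_n\|b_n\|_\infty<\infty.\tag{6}$$

**Step 3: pass to the limit.** Along a subsequence, $x_n\to x$, the cochains $b_n$ converge pointwise to a bounded invariant cochain, and $f_n\to f$ weak-$*$ in $L^\infty(\mathbb H^3)$.

Then $\int f_nu_n\to\int fu$ whenever $u_n\to u$ in $L^1(\mathbb H^3)$. Taking $u_n=w\circ\rho_n(g)$ with $w\in L^1$ shows that $f$ is $\rho_\infty$-invariant almost everywhere. Choose an invariant Borel representative. Taking $u_n$ to be the signed indicator function of $[\rho_n(g_0)x_n,\dots,\rho_n(g_3)x_n]$ shows that $c(\rho_n,f_n,x_n)\to c(\rho_\infty,f,x)$ pointwise. So (6) gives
$$[\rho_\infty,f]=[\rho_T,f_T].\tag{7}$$

**Step 4: identify the two sides of (7).** Choose $r$ with $B(o_\infty,R+2)\subset S\times(-r,r)$. For large $n$, (5) gives
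$$\partial E_n\subset B(o_n,R+1)\subset\psi_n(S\times(-r,r)).$$
Thus $f_n=1$ below $\psi_n(S\times\{-r\})$, and $f_n=0$ above $\psi_n(S\times\{r\})$. The lifts of $\psi_n$ converge to the identity, so $f=\chi$ almost everywhere outside $S\times[-r,r]$. By Lemma 1,
$$[\rho_\infty,f]=[\rho_\infty,\chi].$$

On $N_T$, the function $f_T$ agrees with the indicator function $1_{\mathrm{core}}$ of the convex core outside a compact set. By Lemma 1, $[\rho_T,f_T]=[\rho_T,1_{\mathrm{core}}]$. If we choose the base point in the convex hull of the limit set, all the tetrahedra lie in that hull. Hence
$$[\rho_T,f_T]=[\rho_T,1]=\omega(\lambda',Y_T)=\omega(\lambda',X),$$
where the last equality is Theorem A. So (7) is (4), and Theorem B is proved. ∎

## Appendix: McMullen's proof of Theorem 4

We recall the argument for convenience. It uses the rigidity theorem that a hyperbolic 3-manifold whose injectivity radius is bounded above everywhere admits no nonzero invariant Beltrami differential [Mc, §2.3].

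Since $D_v\le C_0$, it suffices to find $r$ such that $D_v(p)\le\frac12\sup_{B(p,r)}D_v$ whenever $\operatorname{dep}(p)>r$, and then to iterate. Suppose there is no such $r$. After conjugating, rescaling and subtracting holomorphic fields, we obtain groups $G_n$ and fields $v_n$, with $\bar\partial v_n$ invariant under $G_n$, such that
$$\operatorname{dep}(o)>n,\qquad\|v_n\|_o=D_{v_n}(o)=1,\qquad D_{v_n}\le2\text{ on }B(o,n).$$

The $v_n$ are equicontinuous. To see this, use upper half-space coordinates with $o=(0,1)$ and any given boundary point at $z=0$. In these coordinates,
$$\|w\|_{(z_0,s)}=\sup_z\frac{2s|w(z)|}{s^2+|z-z_0|^2}.$$
For $0\le j<n$, choose holomorphic fields $k_j$, with $k_0=0$, such that $\|v_n-k_j\|_{(0,e^{-j})}\le2$. By Cauchy's estimate, $k_{j+1}-k_j$ has uniformly bounded derivative on $|z|\le e^{-j}$. Hence the oscillation of $v_n$ on $|z|\le e^{-j}$ is $O((j+1)e^{-j})$, which proves equicontinuity.

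Along a subsequence, $v_n\to v$ uniformly, with $D_v(o)=1$ and $D_v\le2$ everywhere. We may also assume that $G_n\to G$ geometrically. Then $\mathbb H^3/G$ has injectivity radius in $[\epsilon_0,\epsilon_1]$ everywhere, and the distribution $\bar\partial v$ is $G$-invariant.

On each Euclidean disc of radius $s$, the field $v$ is within $2s$ of a holomorphic field. So the mollifications of $\bar\partial v$ are uniformly bounded, and $\bar\partial v\in L^\infty$. Rigidity forces $v$ to be holomorphic, contradicting $D_v(o)=1$. ∎
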